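\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dis}{d}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Dist}{Dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Folding trees with fixed degree sequence]{Folding trees with fixed degree sequence: coefficientwise extremality and the distance spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andriantiana, Razanajatovo Misanantenaina and Wagner proved that a tree with degree sequence $D$ whose branches are optimally arranged, as measured by one real recursive parameter, is the greedy tree $\G(D)$ or the $\M$-tree $\M(D)$. We strengthen this by showing that every tree can be transformed into either of them by operations, called folds, that depend on no parameter. It follows that $\G(D)$ or $\M(D)$ is extremal for all coefficients of a large family of graph polynomials at once. In particular, $\G(D)$ minimises every Laplacian coefficient, and $\M(D)$ has the fewest matchings and the most independent sets of every size. We also prove that $\G(D)$ is the unique tree with minimum distance spectral radius and with minimum terminal distance spectral radius. This settles a conjecture of Stevanovi\'c and Ili\'c and two conjectures of Goubko. We then extend the results to trees whose degree sequence is majorised by $D$.
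\end{abstract}

\maketitle

\section{Introduction}

Acyclic isomers have the same valencies and differ only in the way their atoms are joined. Comparing them by a graph invariant is thus an extremal problem on the trees with a given degree sequence $D=(d_1,\dots,d_n)$, where $n\geq2$ and $d_1\geq\dots\geq d_n$. Two trees solve many problems of this kind. The \emph{greedy tree} $\G(D)$ is built from a root by assigning the degrees $d_1,d_2,\dots$ in breadth-first order. In the \emph{$\M$-tree} $\M(D)$, constructed in \cite{And}, large and small degrees alternate; we only need its characterisation in Theorem~\ref{thm:ARW} below. Here is some of what is known.

\begin{itemize}
\item $\G(D)$ minimises the Wiener index \cite{Wang,Zhang}. For every $k$, it maximises the number of pairs of vertices at distance at most $k$ \cite{SWW}, the number of $k$-vertex subtrees \cite{AWW} and the $k$-th spectral moment \cite{AW}.

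\item Let $L(T)$ be the Laplacian matrix of $T$, and write $\det(xI+L(T))=\sum_k c_k(T)x^k$. Mohar \cite{Mohar} partially ordered trees by comparing all the \emph{Laplacian coefficients} $c_k$. Jin, Yeh and Zhang \cite[Problem~1.1]{JYZ} asked for the minimal elements among trees of given order and maximum degree, and they found the tree that minimises the \emph{value} of the polynomial at each $x>0$. For given degree sequence, this value is minimised by $\G(D)$ \cite{ARW}.

\item Let $m(T,k)$ and $i(T,k)$ be the numbers of matchings and of independent sets of size $k$. The tree $\M(D)$ minimises $\sum_k m(T,k)x^k$ for each $x>0$ and maximises $\sum_k i(T,k)$, see \cite{And}, and \cite{HW1,HW2} for bounded degrees. Again, these results do not compare individual coefficients.

\item The \emph{distance spectral radius} is the largest eigenvalue of the distance matrix. Stevanovi\'c and Ili\'c \cite{SI} conjectured that the complete $\Delta$-ary tree minimises it among trees of order $n$ and maximum degree $\Delta$. This is known for $n\leq\Delta^2+1$, see the recent paper of Li and Khan \cite{LK}. Goubko \cite[Conjectures~1 and~2]{Goubko} conjectured more generally that $\G(D)$ minimises both the distance spectral radius and the \emph{terminal distance spectral radius}, for which only the rows and columns of the leaves are kept.
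\end{itemize}

Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{ARW} gave a common explanation for many such results. Write $[T_1,\dots,T_k]$ for the rooted tree whose root has the branches $T_1,\dots,T_k$. Let $\rho$ be a real invariant of rooted trees with
\[\rho([T_1,\dots,T_k])=f_\rho(\rho(T_1),\dots,\rho(T_k))\]
for a symmetric function $f_\rho$. For distinct vertices $v,w$ of a tree $T$, let $L_1,\dots,L_k$ be the branches at $v$ that avoid $w$, and $R_1,\dots,R_\ell$ the branches at $w$ that avoid $v$. The tree is \emph{$\rho$-exchange-extremal} if, for all $v$ and $w$, either $k\geq\ell$ and $\rho(L_i)\geq\rho(R_j)$ for all $i,j$, or $k\leq\ell$ and $\rho(L_i)\leq\rho(R_j)$ for all $i,j$.

\begin{thm}[\cite{ARW}]\label{thm:ARW}
Let $T$ be a $\rho$-exchange-extremal tree with degree sequence $D$. If $f_\rho$ is strictly increasing, in each variable and under addition of variables, and the single vertex is the only minimiser of $\rho$, then $T\cong\G(D)$. If $f_\rho$ is strictly decreasing in the same sense and the single vertex is the only maximiser of $\rho$, then $T\cong\M(D)$.
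\end{thm}

To apply this theorem, one improves a tree by an exchange of branches between two vertices, chosen by comparing real numbers. For a graph polynomial the choice may vary with the argument $x$, so nothing follows about the coefficients. The method also requires each branch to be summarised by a single number. We remove both restrictions by moving branches at many pairs of vertices simultaneously. Our main results are as follows.

\begin{thm*}
Let $T$ be a tree whose degree sequence is $D$ or is majorised by $D$.
\begin{itemize}
\item $T$ can be transformed into $\G(D)$ by folds, and into $\M(D)$ by alternating folds.
\item For every polynomial $Z$ in the families of Theorem~\ref{thm:poly}, $Z(T)$ is bounded coefficientwise by $Z(\G(D))$ or by $Z(\M(D))$. In particular, for all $k$,
\[c_k(T)\geq c_k(\G(D)),\qquad m(T,k)\geq m(\M(D),k),\qquad i(T,k)\leq i(\M(D),k).\]
\item If $T\not\cong\G(D)$, then $T$ has a larger distance spectral radius than $\G(D)$. If moreover the two trees have equally many leaves, then $T$ also has a larger terminal distance spectral radius.
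\end{itemize}
\end{thm*}

The first statement contains Theorem~\ref{thm:ARW} (see Remark~\ref{rem:contains}), and its proof uses two special cases of that theorem. One might hope to combine the last two statements by showing that $\G(D)$ minimises the absolute value of every coefficient of the characteristic polynomial of the distance matrix. We prove that this is false.

Folding is a form of polarisation, or two-point rearrangement, which goes back on regular trees to Pruss \cite{Pruss}. A special case is Csikv\'ari's generalised tree shift \cite{Cs1,Cs2}, which is known to act monotonically on the coefficients of several graph polynomials, but changes the degree sequence. The LS-switch of \cite{CL} and the level greedy trees of \cite{SWW,AWW,AR} are also related. In Section~\ref{sec:poly} we borrow the idea of treating two copies of a system together, as in Ginibre's inequality \cite{Gin}, and the composition of totally positive kernels \cite{Karlin}.

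Section~\ref{sec:fold} introduces folds. Section~\ref{sec:poly} treats polynomial invariants, with applications at its end, and Section~\ref{sec:dist} treats the distance matrix. Different degree sequences are compared in Section~\ref{sec:maj}. We write $d(v)$ for the degree and $\dis(u,v)$ for the distance. A \emph{complete branch} of $T$ is a component of $T-e$ for an edge $e$, rooted at its end of $e$.

\section{Folds}\label{sec:fold}

\begin{defn}
A \emph{pairing} of rooted trees $A$ and $B$ is a root-preserving isomorphism $u\mapsto u'$ from a subtree $C$ of $A$ onto a subtree $C'$ of $B$, where $C$ and $C'$ contain the roots. The components of $A-C$ and $B-C'$ are the \emph{loose branches}. Each of them hangs from $u$ or $u'$ for a unique $u\in C$, called its \emph{site}.

Let $\eps\in\{1,-1\}$. A loose branch whose site has depth $j$ in $A$ has \emph{sign} $\eps^j$ if it lies in $A$, and $-\eps^j$ if it lies in $B$. The \emph{$\eps$-fold} moves every loose branch of sign $-1$ to the other side of its site, from $u$ to $u'$ or from $u'$ to $u$. We denote the resulting pair by $(A^*,B^*)$. The fold is \emph{proper} if both signs occur. The pairing and the fold are \emph{full} if no site has loose branches on both sides.
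\end{defn}

An $\eps$-fold of a tree $T$ is an $\eps$-fold of two disjoint complete branches $A,B$ whose roots are adjacent or have a common neighbour. The cases $\eps=1$ and $\eps=-1$ are called \emph{folds} and \emph{alternating folds}. We write $T^*$ for the new tree, and $T_0$ for $T$ without the loose branches, see Figure~\ref{fig:fold}. Exchanging $u$ and $u'$ for all $u\in C$ is an automorphism of $T_0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,6}{
\draw[very thick] (\s,-1)--(\s,0)--(\s+1.5,0)--(\s+1.5,-1);
\draw[dashed] (\s,0)--(\s-1,-1);
\foreach \x/\y in {0/0,0/-1,1.5/0,1.5/-1,-1/-1}{\fill (\s+\x,\y) circle (2.5pt);}
\node at (\s,0.4) {$u$};
\node at (\s+1.5,0.45) {$u'$};}
\draw[dashed] (1.5,-1)--(1.5,-2); \fill (1.5,-2) circle (2.5pt);
\draw[dashed] (6,-1)--(6,-2); \fill (6,-2) circle (2.5pt);
\draw[->,thick] (2.7,-0.8)--(4,-0.8);
\end{tikzpicture}
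\caption{A proper full fold. The tree $T_0$ is drawn in bold.}
\label{fig:fold}
\end{figure}

At a site with $p$ and $q$ loose branches on its two sides, the degrees change from $\{c+p,c+q\}$ to $\{c+p+q,c\}$, where $c\geq1$ is the degree in $T_0$. Hence full folds preserve the degree sequence, and no fold lowers the number of leaves. Every pairing extends to a full one: repeatedly pair the roots of two loose branches on opposite sides of a site. Finally, any two distinct vertices $v,w$ give rise to a \emph{path pairing}. Here $A\ni v$ and $B\ni w$ are the branches on either side of the midpoint of the path from $v$ to $w$, and $C,C'$ are the two halves of the path, so that $v'=w$.

\subsection{Special case: a sum over distances}

For a tree $T$ of order $n$, put $\theta=\eps/n$ and
\[\Psi_\eps(T)=\sum_{\{x,y\}\subseteq V(T)}\theta^{\dis(x,y)}.\]

\begin{lem}\label{lem:potential}
Every proper $\eps$-fold strictly increases $\Psi_\eps$.
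\end{lem}

\begin{proof}
By the symmetry of $T_0$, only the pairs $x,y$ in two different loose branches can change the sum. For a loose branch $X$ hanging from $z$, let $c_X=\sum_{x\in X}\theta^{\dis(x,z)}$. The root of $X$ contributes $\theta$, and the other terms total less than $|\theta|$ in absolute value, so $c_X/\theta>0$.

Two loose branches $X,Y$ with sites $u,v$ contribute $c_Xc_Y\theta^{\dis(u,v)}$ if they are on the same side, and $c_Xc_Y\theta^{\dis(u,v')}$ otherwise. As $\dis(u,v')>\dis(u,v)$, the first value minus the second has the sign $\eps^{\dis(u,v)}$. Moreover, $\dis(u,v)$ has the parity of the sum of the depths of $u$ and $v$. So the strictly larger value is taken exactly when $X$ and $Y$ have the same sign. This holds for all $X,Y$ after the fold, and fails for some $X,Y$ before it.
\end{proof}

\subsection{Main result}

Let $\rho_1(T)=|V(T)|$, and define $\rho_{-1}$ by
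\[\rho_{-1}([T_1,\dots,T_k])=\Big(1+\sum_i\rho_{-1}(T_i)\Big)^{-1},\]
with value $1$ on the single vertex. The two parts of Theorem~\ref{thm:ARW} apply to $\rho_1$ and $\rho_{-1}$ respectively. These two cases go back to \cite{SWW} and \cite{And}.

\begin{lem}\label{lem:stable}
A tree that has no proper full $\eps$-fold is $\rho_\eps$-exchange-extremal.
\end{lem}

\begin{proof}
Write $\rho=\rho_\eps$. If all loose branches of a pairing of $(L,R)$ have sign $1$, then $\eps\rho(L)\geq\eps\rho(R)$. This is clear for $\eps=1$. For $\eps=-1$ we use induction. We have $L=[L_1,\dots,L_k,\dots]$ and $R=[R_1,\dots,R_k]$, and the induced pairings of $(R_i,L_i)$ only have loose branches of sign $1$. So $\rho(R_i)\leq\rho(L_i)$ for all $i$, and hence $\rho(L)\leq\rho(R)$. It follows, for both values of $\eps$, that
\begin{equation}\label{eq:sign}
\text{if $\rho(L)>\rho(R)$, then every pairing of $(L,R)$ has a loose branch of sign $\eps$.}
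\end{equation}

Now let $v,w,L_1,\dots,L_k,R_1,\dots,R_\ell$ be as in the definition of exchange-extremality, with $k\geq\ell$, say. Take the path pairing of $v$ and $w$, and let $h$ be the depth of $v$ in it. Match the $R_j$ with any $\ell$ of the $L_i$, pair the roots of matched branches, and extend to a full pairing. An unmatched $L_i$ is a loose branch of sign $\eps^h$. By \eqref{eq:sign}, a matched pair with $\rho(L_i)>\rho(R_j)$ contains a loose branch of sign $\eps\cdot\eps^{h+1}=\eps^h$. Likewise, a matched pair with $\rho(L_i)<\rho(R_j)$ contains one of sign $-\eps^h$. By assumption, no matching produces both signs.

If $k>\ell$, the sign $\eps^h$ always occurs, so $\rho(L_i)\geq\rho(R_j)$ for all $i,j$. If $k=\ell$, number both lists in increasing order of $\rho$. Should exchange-extremality fail at $v,w$, then $\rho(L_1)<\rho(R_k)$ and $\rho(L_k)>\rho(R_1)$. This forces $k\geq2$, and matching $L_1$ with $R_k$ and $L_k$ with $R_1$ produces both signs, a contradiction.
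\end{proof}

\begin{thm}\label{thm:fold}
Every tree with degree sequence $D$ can be transformed into $\G(D)$ by a sequence of proper full folds, and into $\M(D)$ by a sequence of proper full alternating folds. Hence an invariant with values in any partially ordered set that is monotone under full folds (full alternating folds) attains its extremum at $\G(D)$ (at $\M(D)$).
\end{thm}

\begin{proof}
Apply proper full $\eps$-folds for as long as possible. By Lemma~\ref{lem:potential} the process stops. Lemma~\ref{lem:stable} and Theorem~\ref{thm:ARW} identify the final tree.
\end{proof}

\begin{rem}\label{rem:contains}
Theorem~\ref{thm:fold} implies Theorem~\ref{thm:ARW} for every $\rho$. Let $\eps=1$ in the increasing case and $\eps=-1$ in the decreasing case, and take a full pairing in a $\rho$-exchange-extremal tree. For $u\in C$, let $s(u)\in\{-1,0,1\}$ be the sign of $\rho(A_u)-\rho(B_{u'})$, where $A_u$ and $B_{u'}$ are the subtrees of descendants. Exchange-extremality at $u,u'$ gives $s(u)=\eps$ if a loose branch hangs from $u$, and $s(u)=-\eps$ if one hangs from $u'$. It also gives $s(u)=\eps s(c)$ for each child $c\in C$ of $u$ with $s(c)\neq0$. So every loose branch has the sign $\eps s(r)$, where $r$ is the root of $A$. Thus there is no proper full $\eps$-fold, and the sequence in Theorem~\ref{thm:fold} is empty.
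\end{rem}

\section{Polynomial recurrence rules}\label{sec:poly}

Let $\mathcal{P}$ be the set of polynomials, in any number of variables, with nonnegative real coefficients. In this section, $P\leq Q$ means that $Q-P\in\mathcal{P}$, and monotonicity refers to this order.

Take a set of \emph{states} $S=\{0,\dots,q\}$, a symmetric matrix $E\colon S\times S\to\mathcal{P}$, and a function $F$ from the nonempty finite multisets of states to $\mathcal{P}$. Summing over all assignments $\varphi$ of states to the half-edges $(v,e)$, $v\in e$, of a tree $T$, we define
\[Z(T)=\sum_\varphi\ \prod_{v\in V(T)}F\big(\varphi(v,e):e\ni v\big)\prod_{e=uv}E\big(\varphi(u,e),\varphi(v,e)\big).\]
We call $E$ \emph{positive} if $E(s,t)E(s',t')\geq E(s,t')E(s',t)$ whenever $s>s'$ and $t>t'$, and \emph{negative} if the reverse inequality always holds. For two states, this is just the sign of $\det E$. We consider three types of vertex weights.

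\begin{itemize}
\item[\textbf{V.1}] $S=\{0,1\}$, and $F=f(j)$ on multisets with $j$ ones, where $f$ is log-concave: $f(i)f(j)\geq f(i-1)f(j+1)$ for $1\leq i\leq j$.
\item[\textbf{V.2}] The same with $f$ log-convex: $f(i)f(j)\leq f(i-1)f(j+1)$ for $1\leq i\leq j$.
\item[\textbf{V.3}] $S$ is arbitrary, $F=w(s)$ if all states in the multiset equal $s$, and $F=0$ if they are not all equal. For each $a\in S$, the sum $\sum_{t\geq a}E(s,t)w(t)$ is nondecreasing in $s$.
\end{itemize}

\subsection{A rearrangement inequality}

We treat V.1 as the \emph{minimum case}, and V.2 and V.3 as the \emph{maximum case}. For pairs $p=(p_+,p_-)$ and $p^*=(p^*_+,p^*_-)$ in $\mathcal{P}^2$, write $p\prec p^*$ if $p^*_+\geq p^*_-$ and
\begin{align*}
p_+,\,p_-&\leq p^*_+,& p_++p_-&\leq p^*_++p^*_-&&\text{in the maximum case,}\\
p_+,\,p_-&\geq p^*_-,& p_++p_-&\geq p^*_++p^*_-&&\text{in the minimum case.}
\end{align*}
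This relation is preserved by sums, by multiplication with an element of $\mathcal{P}$, and by reversing the entries of $p$.

\begin{lem}\label{lem:rearr}
Let $p_i\prec p_i^*$ for $1\leq i\leq m$, and let $\psi\colon\{-m,-m+2,\dots,m\}\to\mathcal{P}$ be even. In the maximum case, if $\psi(u)$ is nondecreasing in $|u|$, then
\[\sum_{\sigma\in\{\pm1\}^m}\psi\Big(\sum_i\sigma_i\Big)\prod_ip_{i,\sigma_i}\ \leq\sum_{\sigma\in\{\pm1\}^m}\psi\Big(\sum_i\sigma_i\Big)\prod_ip^*_{i,\sigma_i}.\]
In the minimum case, if $\psi(u)$ is nonincreasing in $|u|$, the reverse inequality holds.
\end{lem}

\begin{proof}
The hypotheses hold coefficient by coefficient, and both sides are linear in $\psi$ and in each pair. Expanding into monomials, we may assume that all quantities are nonnegative real numbers.

Suppose $p\prec p^*$. Put $x=\max(p_+,p^*_-)$ in the maximum case and $x=\min(p_+,p^*_+)$ in the minimum case. The point $(x,p^*_++p^*_--x)$ lies on the segment between $p^*$ and its reversal. It is entrywise at least $p$ in the first case, and at most $p$ in the second. The left side of the inequality is nondecreasing in each entry and multilinear. So we may assume that $p_i$ is the reversal of $p_i^*$ for $i$ in some set $J$, and that $p_i=p^*_i$ for $i\notin J$.

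Let $P(u)$ be the sum of $\prod_{i\in J}p^*_{i,\sigma_i}$ over all $\sigma\in\{\pm1\}^J$ with sum $u$. Define $Q(v)$ likewise for the complement of $J$. The right side minus the left side is
\begin{multline*}
\sum_{u,v}P(u)Q(v)\big(\psi(u+v)-\psi(u-v)\big)\\
=\sum_{u,v>0}\big(P(u)-P(-u)\big)\big(Q(v)-Q(-v)\big)\big(\psi(u+v)-\psi(u-v)\big),
\end{multline*}
since the last factor is odd in $u$ and in $v$. For $u>0$, the containment graph between the subsets of $J$ of sizes $(|J|-u)/2$ and $(|J|+u)/2$ is regular, so it has a perfect matching. Together with $p^*_{i,+}\geq p^*_{i,-}$, this gives $P(u)\geq P(-u)$. In the same way $Q(v)\geq Q(-v)$. As $u+v>|u-v|$, every term has the required sign.
\end{proof}

For matrices $H,H^*\colon S\times S\to\mathcal{P}$, write $H\prec H^*$ if
\[\big(H(s,t),H(t,s)\big)\prec\big(H^*(s,t),H^*(t,s)\big)\qquad\text{for all }s\geq t.\]
In that case also $H^{\top}\prec H^*$ and $H^*\prec H^*$. The next two lemmas carry this relation across an edge and across a vertex.

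\begin{lem}\label{lem:edge}
Let $H\prec H^*$. Then $EHE\prec EH^*E$ if $E$ is positive, and $EHE\prec(EH^*E)^{\top}$ if $E$ is negative.
\end{lem}

\begin{proof}
Fix $s\geq s'$. The pair $\big((EHE)(s,s'),(EHE)(s',s)\big)$ is the sum of the pairs $E(s,t)E(s',t)\big(H(t,t),H(t,t)\big)$ over all $t$, and of the pairs
\[(\alpha p_++\beta p_-,\ \beta p_++\alpha p_-)\]
over all $t>t'$. Here $p=(H(t,t'),H(t',t))$, $\alpha=E(s,t)E(s',t')$ and $\beta=E(s,t')E(s',t)$. If $E$ is positive, then $\alpha\geq\beta$, and the displayed pair equals $(\alpha-\beta)p+\beta(p_++p_-,p_++p_-)$. Each summand is in the relation $\prec$ to its starred version, and hence so is the sum. If $E$ is negative, the same argument applies to the reversed pairs, with $\alpha$ and $\beta$ exchanged.
\end{proof}

\begin{lem}\label{lem:vertex}
Let $H_i\prec H_i^*$ for $1\leq i\leq r$. Put
\[N(s,t)=\sum_{a,b\in S^r}F(s,a_1,\dots,a_r)F(t,b_1,\dots,b_r)\prod_{i=1}^rH_i(a_i,b_i),\]
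and define $N^*$ in the same way from the $H_i^*$. Then $N\prec N^*$ for types \textup{V.2} and \textup{V.3}, and $N\prec(N^*)^{\top}$ for type \textup{V.1}.
\end{lem}

\begin{proof}
For type V.3 we have $N(s,t)=w(s)w(t)\prod_iH_i(s,t)$. The inequality for $N(s,t)+N(t,s)$ is Lemma~\ref{lem:rearr} with $\psi$ the indicator of $|u|=r$. The other inequalities are immediate.

For types V.1 and V.2, take one more pair of matrices $H_0\prec H_0^*$, and consider
\[\Theta=\sum_{s,t}H_0(s,t)N(s,t)=\sum_{a,b\in\{0,1\}^{r+1}}f\Big(\sum_ia_i\Big)f\Big(\sum_ib_i\Big)\prod_{i=0}^rH_i(a_i,b_i)\]
and its starred version $\Theta^*$. Group the terms by the vector $a+b$, and suppose that it has $c$ entries equal to $2$ and $m$ entries equal to $1$. The indices with $a_i=b_i$ contribute diagonal entries, which can be compared directly. For the other indices put $\sigma_i=a_i-b_i$ and $u=\sum\sigma_i$. The product of the two values of $f$ is
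\[\psi(u)=f\Big(c+\frac{m+u}2\Big)f\Big(c+\frac{m-u}2\Big).\]
This is even in $u$, nonincreasing in $|u|$ for V.1, and nondecreasing in $|u|$ for V.2. By Lemma~\ref{lem:rearr}, $\Theta\geq\Theta^*$ for V.1 and $\Theta\leq\Theta^*$ for V.2.

Let $U_{st}$ be the matrix units. Taking $H_0=H_0^*$ equal to $U_{00}$, $U_{11}$ or $U_{01}+U_{10}$ gives the required inequalities for the diagonal entries and for $N(1,0)+N(0,1)$. Taking $H_0^*=U_{10}$ and $H_0\in\{U_{10},U_{01}\}$ shows that $N(1,0)$ and $N(0,1)$ are both at least $N^*(1,0)$ for V.1, and both at most $N^*(1,0)$ for V.2. Since $H_i^*\prec H_i^*$, this also holds with $N^*$ in place of $N$. These are all the conditions in the claim.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:poly}
For every tree $T$ with degree sequence $D$, the following inequalities hold coefficientwise.
\[\begin{array}{l|cc}
&E\text{ positive}&E\text{ negative}\\ \hline
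\text{type \textup{V.1}}&Z(T)\geq Z(\M(D))&Z(T)\geq Z(\G(D))\\
\text{types \textup{V.2}, \textup{V.3}}&Z(T)\leq Z(\G(D))&Z(T)\leq Z(\M(D))
\end{array}\]
More precisely, each inequality holds with $T^*$ in place of $\G(D)$ for every fold, and with $T^*$ in place of $\M(D)$ for every alternating fold, whether full or not.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:fold}, it suffices to prove the last statement. Let $\eps=1$ in the two cases that involve $\G(D)$, and $\eps=-1$ in the others. For a rooted tree $B=[B_1,\dots,B_k]$, define vectors $g_B,h_B\in\mathcal{P}^S$ by the recurrence rule
\[g_B(s)=\sum_{a\in S^k}F(s,a_1,\dots,a_k)\prod_ih_{B_i}(a_i),\qquad h_B=Eg_B.\]
Let $h_\emptyset=(1,0)$ for types V.1 and V.2, and $h_\emptyset=(1,\dots,1)$ for type V.3. Adding an empty branch $\emptyset$ to the list $B_1,\dots,B_k$ then does not change $g_B$. We write $g\otimes h$ for the matrix with entries $g(s)h(t)$.

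We first check that every rooted tree $X$ satisfies
\begin{equation}\label{eq:loose}
h_X\otimes h_\emptyset\prec h_X\otimes h_\emptyset,\qquad h_\emptyset\otimes h_X\prec h_X\otimes h_\emptyset.
\end{equation}
For V.1 and V.2 this holds because the $(0,1)$-entry of $h_X\otimes h_\emptyset$ is zero. For V.3 we need $h_X$ to be nondecreasing. If $X=[X_1,\dots,X_k]$, then $\prod_ih_{X_i}$ is nondecreasing by induction. It is therefore a combination of the indicators of the sets $\{t:t\geq a\}$ with coefficients in $\mathcal{P}$, and the last condition in V.3 gives the claim.

Now consider an $\eps$-fold of $(A,B)$. Put $(A^\circ,B^\circ)=(A^*,B^*)$ if $\eps=1$, and $(A^\circ,B^\circ)=(B^*,A^*)$ if $\eps=-1$. We prove by induction on $|V(C)|$ that
\begin{equation}\label{eq:claim}
h_A\otimes h_B\prec h_{A^\circ}\otimes h_{B^\circ}.
\end{equation}
Write $A=[A_1,\dots,A_k,X_1,X_2,\dots]$ and $B=[B_1,\dots,B_k,Y_1,Y_2,\dots]$, where $A_i$ is paired with $B_i$ and the $X_j,Y_j$ are loose. Any of these lists may be empty. By the definition of the fold,
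\[A^*=[A_1^\circ,\dots,A_k^\circ,X_1,X_2,\dots,Y_1,Y_2,\dots],\qquad B^*=[B_1^\circ,\dots,B_k^\circ].\]
Apply Lemma~\ref{lem:vertex} to the relations \eqref{eq:claim} for the pairs $(A_i,B_i)$ and the relations \eqref{eq:loose} for the $X_j$ and $Y_j$. We obtain
\begin{equation}\label{eq:g}
g_A\otimes g_B\prec g_{B^*}\otimes g_{A^*}\ \text{ for V.1},\qquad g_A\otimes g_B\prec g_{A^*}\otimes g_{B^*}\ \text{ for V.2 and V.3}.
\end{equation}
Lemma~\ref{lem:edge} now gives \eqref{eq:claim}, because the number of transpositions in these two steps is even exactly when $\eps=1$.

If the roots of $A$ and $B$ are adjacent in $T$, then $Z(T)=\sum_{s,t}E(s,t)g_A(s)g_B(t)$. If they have a common neighbour, then $Z(T)=\sum_{s,t}K(s,t)h_A(s)h_B(t)$, where $K$ is a symmetric matrix over $\mathcal{P}$ that depends only on the rest of $T$. By symmetry of $E$ and $K$, these sums involve only the quantities $H(s,t)+H(t,s)$ for the matrices $H$ in \eqref{eq:g} and \eqref{eq:claim}. Hence $Z(T)\geq Z(T^*)$ in the minimum case and $Z(T)\leq Z(T^*)$ in the maximum case.
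\end{proof}

\subsection{Laplacian coefficients}

\begin{cor}\label{cor:lap}
Among trees with degree sequence $D$, the greedy tree minimises every Laplacian coefficient $c_k$. The $\M$-tree minimises every coefficient of $\per(xI+L(T))$.
\end{cor}

\begin{proof}
Take $f(0)=x$, $f(1)=1$ and $f(j)=0$ for $j\geq2$, which is of type V.1. For $z=\pm1$, let $E$ be the all-ones matrix plus $zU_{11}$, so that $\det E=z$. Expanding the product over the edges gives
\[Z(T)=\sum_Mz^{|M|}\prod_{v\text{ not covered by }M}(x+d(v)),\]
where $M$ ranges over the matchings of $T$. Since $T$ has no cycles, this is $\det(xI+L(T))$ for $z=-1$ and $\per(xI+L(T))$ for $z=1$.
\end{proof}

\subsection{Matchings and other subgraphs}

\begin{cor}\label{cor:match}
Let $0\leq a\leq b$ and $k\geq0$. Among trees with degree sequence $D$, the $\M$-tree has the fewest spanning subgraphs with $k$ edges and all degrees between $a$ and $b$. In particular, it has the fewest matchings and the fewest edge covers of size $k$.
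\end{cor}

\begin{proof}
The indicator $f$ of the interval $[a,b]$ is of type V.1, and $E=\operatorname{diag}(1,x)$ is positive. The coefficient of $x^k$ in $Z(T)$ counts the subgraphs in question.
\end{proof}

\subsection{Independent sets and homomorphisms}

\begin{cor}\label{cor:ind}
Fix integers $c$ and $n_0,\dots,n_q$. Among trees with degree sequence $D$, the $\M$-tree has the most maps $\varphi\colon V(T)\to\{0,\dots,q\}$ that take each value $s$ exactly $n_s$ times and satisfy $\varphi(u)+\varphi(v)\geq c$ on every edge $uv$. In particular, it has the most independent sets of every size.
\end{cor}

\begin{proof}
Let $E(s,t)$ be the indicator of $s+t\geq c$, and let the $w(s)=x_s$ be independent variables. The entries of $E$ are nondecreasing in $s$, so this is of type V.3. Let $s>s'$ and $t>t'$. If $E(s',t')=1$, then $E(s,t')=E(s',t)=1$, so $E$ is negative. Now compare the coefficients of $\prod_sx_s^{n_s}$. For $q=c=1$, the sets $\varphi^{-1}(0)$ are exactly the independent sets.
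\end{proof}

\section{The distance spectral radius}\label{sec:dist}

Fix $a>0$ and $b\geq0$. As for the weighted Wiener index in \cite{ARW}, let $\omega(v)=a$ if $v$ is a leaf and $\omega(v)=b$ otherwise. Let $\lambda(T)=\lambda_{a,b}(T)$ be the largest eigenvalue of the matrix with entries $\sqrt{\omega(u)\omega(v)}\dis(u,v)$. Then $\lambda_{1,1}$ is the distance spectral radius and $\lambda_{1,0}$ is the terminal distance spectral radius.

\subsection{A minimum principle}

The Rayleigh quotient expresses $\lambda$ as a maximum, which is unsuitable for upper bounds. We use a function suggested by the formula of Graham and Lov\'asz \cite{GL} for the inverse of the distance matrix. For $t>0$ and $y\in\mathbb{R}^{V(T)}$, let
\[J_T(y)=\sum_{uv\in E(T)}\big((y_u-y_v)^2+2(y_u+y_v)+1\big)+\sum_{v\in V(T)}\big(t\omega(v)y_v^2-4y_v\big).\]
Choose any root $r$, and write each edge as $pc$ with parent $p$ and child $c$. Then
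\begin{equation}\label{eq:rooted}
J_T(y)=\sum_{pc}(1+y_p-y_c)^2+t\sum_v\omega(v)y_v^2-4y_r.
\end{equation}

\begin{lem}\label{lem:J}
If $\lambda(T)\geq2/t$, then $J_T\geq0$ everywhere. If $\lambda(T)=2/t$, then $J_T$ vanishes at a positive vector $y$. If in addition $T$ has at least three leaves, this vector satisfies $tay_v<1$ for all $v$.
\end{lem}

\begin{proof}
Multiply the Perron vector entrywise by $\sqrt\omega$ and normalise it to a probability vector $\nu$. It is positive exactly where $\omega$ is. The positive vector $\bar y_v=\sum_u\dis(u,v)\nu_u$ satisfies $\omega(v)\bar y_v=\lambda\nu_v$ for all $v$. Let $\nu^c$ be the total mass of $c$ and its descendants, and put $\Sigma=\sum_{\omega(v)>0}\nu_v^2/\omega(v)$. Then
\[\lambda\Sigma=\sum_{u,v}\dis(u,v)\nu_u\nu_v=2\sum_{pc}\nu^c(1-\nu^c),\qquad\sum_v\nu_vy_v=y_r+\sum_{pc}\nu^c(y_c-y_p)\]
for every $y$. With these identities, completing the squares in \eqref{eq:rooted} gives
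\[J_T(y)=\sum_{pc}(1+y_p-y_c-2\nu^c)^2+t\sum_{\omega(v)>0}\omega(v)\Big(y_v-\frac{2\nu_v}{t\omega(v)}\Big)^2+2\Big(\lambda-\frac2t\Big)\Sigma.\]
This proves the first claim. Since $\bar y_c-\bar y_p=1-2\nu^c$, all terms vanish when $\lambda=2/t$ and $y=\bar y$.

In that case $ta\bar y_v=2\nu_v$ at each leaf $v$. Suppose that $\nu_v\geq1/2$ for a leaf $v$, and take $v$ as the root. Then $\nu^c\leq1/2$ for all $c$, so $\bar y$ is smallest at $v$. Every leaf thus has mass at least $1/2$, which is impossible with three leaves. Finally, $\bar y$ is convex along paths, so its maximum is attained at a leaf.
\end{proof}

Let $X$ be a complete branch hanging from a vertex with value $\eta$. Let $Q_X(\eta)$ be the minimum, over all values on $X$, of the terms of \eqref{eq:rooted} that belong to $X$ and to the edge above it. For $X=[X_1,\dots,X_k]$ we have
\[Q_X(\eta)=\min_z\Big((1+\eta-z)^2+t\omega z^2+\sum_iQ_{X_i}(z)\Big),\]
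where $\omega=a$ if $k=0$ and $\omega=b$ otherwise. So $Q_X$ is a convex quadratic polynomial. Its half-derivative $\phi_X=Q_X'/2$ satisfies
\begin{equation}\label{eq:phi}
\phi_X(\eta)=1+\eta-z=t\omega z+\sum_i\phi_{X_i}(z),
\end{equation}
where $z$ is the minimiser.

\begin{lem}\label{lem:phi}
For every $\eta\geq0$, we have $\phi_X(\eta)\geq1$ or $\phi_X(\eta)>ta\eta$. In particular, $\phi_X(\eta)>0$.
\end{lem}

\begin{proof}
Suppose that $\phi_X(\eta)<1$. Then $z>\eta\geq0$ by \eqref{eq:phi}. If $k=0$, then $\phi_X(\eta)=taz>ta\eta$. If $k\geq1$, all terms on the right of \eqref{eq:phi} are nonnegative by induction, so $\phi_{X_1}(z)\leq\phi_X(\eta)<1$. By induction again, $\phi_X(\eta)\geq\phi_{X_1}(z)>taz>ta\eta$.
\end{proof}

\subsection{Main result}

\begin{lem}\label{lem:dist}
Let $T^*$ be obtained from $T$ by a proper fold. If $a>b$, assume that $T$ and $T^*$ have the same number of leaves, and that this number is at least three. Then $\lambda(T^*)<\lambda(T)$.
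\end{lem}

\begin{proof}
Put $t=2/\lambda(T)$, and let $y$ be the restriction to $T_0$ of the vector from Lemma~\ref{lem:J}. For $u\in C$, let $\omega_u$ be the weight of $u$ (and of $u'$) as a vertex of the tree $T_0$. For $v\in\{u,u'\}$, let $P_v=0$ if no loose branch hangs from $v$ in $T$, and otherwise let
\[P_v(z)=t(b-\omega_u)z^2+\sum_{X\text{ hanging from }v}Q_X(z).\]
Define $P^*_v$ in the same way for $T^*$, so that $P^*_{u'}=0$. Minimising $J_T$ and $J_{T^*}$ over the values on the loose branches, we obtain the functions
\[\hat J(x)=J_{T_0}(x)+\sum_{u\in C}\big(P_u(x_u)+P_{u'}(x_{u'})\big),\qquad\hat J^*(x)=J_{T_0}(x)+\sum_{u\in C}P^*_u(x_u)\]
on $\mathbb{R}^{V(T_0)}$, and $\hat J(y)=0$. We need two facts.

First, whenever $P_v$ or $P_v^*$ involves a loose branch, its derivative is positive on $[0,\max y]$. If $\omega_u\leq b$, this follows from $\phi_X>0$. Otherwise $\omega_u=a>b$. Then $taz<1$ on this interval by Lemma~\ref{lem:J}, and $\phi_X(z)>taz$ by Lemma~\ref{lem:phi}.

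Second, $P_u^*\leq P_u+P_{u'}$ pointwise. Equality holds unless both $u$ and $u'$ carry loose branches in $T$, and then $P_u+P_{u'}-P_u^*=t(b-\omega_u)z^2$. In this situation $\omega_u>b$ would mean that $a>b$ and that the fold creates a new leaf, which we have excluded.

Define $y^*$ by $y^*_u=\min(y_u,y_{u'})$ and $y^*_{u'}=\max(y_u,y_{u'})$ for $u\in C$, and $y^*=y$ elsewhere. By the symmetry of $T_0$, the only terms of $J_{T_0}$ that can change are the sums $(y_u-y_v)^2+(y_{u'}-y_{v'})^2$ for the edges $uv$ of $C$. Such a sum decreases strictly if $(y_u-y_{u'})(y_v-y_{v'})<0$, and is unchanged otherwise. Together with the two facts, this gives
\[\hat J^*(y^*)\leq J_{T_0}(y^*)+\sum_{u\in C}\big(P_u(y^*_u)+P_{u'}(y^*_u)\big)\leq\hat J(y)=0.\]

Suppose now that $\lambda(T^*)\geq\lambda(T)$. Then $\hat J^*\geq0$ by Lemma~\ref{lem:J}, so equality holds throughout and $y^*$ minimises $\hat J^*$. Equality means that $(y_u-y_{u'})(y_v-y_{v'})\geq0$ on every edge $uv$ of $C$, and that every loose branch of $T$ hangs from a vertex with the smaller value at its site. If $y_u\neq y_{u'}$ for all $u\in C$, then $y_u-y_{u'}$ has constant sign on $C$. All loose branches are then on the same side, although the fold is proper.

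So $y^*_u=y^*_{u'}$ for some $u\in C$. For every such $u$,
\[0=\frac{\partial\hat J^*}{\partial x_u}(y^*)-\frac{\partial\hat J^*}{\partial x_{u'}}(y^*)=2\sum_{v\in C,\ v\sim u}(y^*_{v'}-y^*_v)+(P_u^*)'(y^*_u).\]
All terms on the right are nonnegative, so they all vanish. Hence $u$ is not the site of a loose branch, and $y^*_v=y^*_{v'}$ for all neighbours $v$ of $u$ in $C$. As $C$ is connected, there are no loose branches at all, a contradiction.
\end{proof}

\begin{thm}\label{thm:dist}
Let $a>0$ and $b\geq0$. The greedy tree $\G(D)$ is the unique tree with degree sequence $D$ that minimises $\lambda_{a,b}$. In particular, both conjectures of Goubko hold.
\end{thm}

\begin{proof}
If there are only two leaves, the path is the only tree. Otherwise combine Theorem~\ref{thm:fold} with Lemma~\ref{lem:dist}.
\end{proof}

\subsection{The coefficients of the distance polynomial}

Let $\Dist(T)$ be the distance matrix, and write $\det(xI-\Dist(T))=x^n-\sum_{k\geq2}\delta_k(T)x^{n-k}$. The numbers $\delta_k(T)$ are positive \cite{EGG}. If $\G(D)$ minimised all of them, the inequality in Theorem~\ref{thm:dist} would follow at once for $a=b=1$. This stronger statement fails.

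\begin{prop}
There are a degree sequence $D$, a tree $T$ with degree sequence $D$ and an index $k$ such that $\delta_k(T)<\delta_k(\G(D))$.
\end{prop}

\begin{proof}
Take $a=b=1$ and put $\tau_v=2-d(v)$. Then $J_T(y)=y^{\top}(L+tI)y-2\tau^{\top}y+n-1$, so $\min J_T=n-1-\tau^{\top}(L+tI)^{-1}\tau$. By \cite{GP} and \cite{GL},
\[\det\Dist(T)=(-1)^{n-1}(n-1)2^{n-2},\qquad\Dist(T)^{-1}=-\frac L2+\frac{\tau\tau^{\top}}{2(n-1)}.\]
Computing $\det(I-\frac t2\Dist(T))$ from these formulas gives
\begin{equation}\label{eq:delta}
\sum_k\delta_k(T)(t/2)^k=1+\tfrac14\det(L(T)+tI)\,\min J_T.
\end{equation}

Let $t=1/6$. By a \emph{leg} of length $\ell$ we mean a pendant path with $\ell$ vertices; write $Q_\ell$ and $\phi_\ell$ for its functions. By \eqref{eq:phi}, $\phi_\ell(\eta)=\alpha_\ell\eta+1-\gamma_\ell$, where $\alpha_0=0$, $\gamma_0=1$ and
\[\alpha_{\ell+1}=\frac{t+\alpha_\ell}{1+t+\alpha_\ell},\qquad\gamma_{\ell+1}=\frac{\gamma_\ell}{1+t+\alpha_\ell}.\]
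Hence $0<\gamma_{\ell+1}\leq\frac67\gamma_\ell$ and, by induction, $\frac13-\alpha_\ell=\frac13(\frac23)^\ell\gamma_\ell$.

For $m,\ell\geq2$, let $G$ have a root $r$ with children $z_1,\dots,z_m,u,w$. Each $z_i$ has $m+1$ children, each of which carries $m$ legs of length $\ell$. The vertex $u$ carries $m+1$ legs of length $\ell+1$, and $w$ carries $m$ legs of length $\ell$. The degrees are nonincreasing in breadth-first order, so $G$ is a greedy tree. Obtain $T$ by exchanging one leg of $u$ with one leg of $w$.

Let $y$ minimise $J_G$. As $\ell\to\infty$, we have $\phi_\ell(\eta)\to(\eta+3)/3$, and the values of $y$ outside the legs converge to limits $\tilde y$. If we then let $m\to\infty$, \eqref{eq:phi} shows that $\phi_X(\eta)$ tends to $\eta+4$ for the branches whose roots carry legs, and to $\eta+5$ for the branches rooted at the $z_i$. The equation $t\tilde y_r+\sum_X\phi_X(\tilde y_r)=2$ at the root therefore gives $\tilde y_r\to-5$. Fix $m$ such that $\tilde y_r<-9/2$. At a child $v$ of $r$ with $j$ legs, \eqref{eq:phi} yields
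\[\tilde y_v+3=\frac{\tilde y_r+9/2}{7/6+j/3},\]
so $\tilde y_u>\tilde y_w$. Using the values of $y$ outside the legs as a trial vector for $T$, we find that
\begin{align*}
\min J_T-\min J_G&\leq(Q_{\ell+1}-Q_\ell)(y_w)-(Q_{\ell+1}-Q_\ell)(y_u)\\
&=-2(\gamma_\ell-\gamma_{\ell+1})(y_u-y_w)+O\big((2/3)^\ell\gamma_\ell\big)\leq-c\gamma_\ell
\end{align*}
for some $c>0$ and all large $\ell$.

The two trees have the same legs. Eliminating the legs from $L+tI$ leaves two Schur complements of fixed size, which have a common positive definite limit and differ by $\pm(\alpha_{\ell+1}-\alpha_\ell)$ in two diagonal entries. So the ratio of the two determinants $\det(L+tI)$ is $1+O((2/3)^\ell\gamma_\ell)$. Moreover, both minima of $J$ lie between $-4/t$ and $n-1=O(\ell)$ by \eqref{eq:rooted}. Since $\ell(2/3)^\ell\to0$, the right side of \eqref{eq:delta} is smaller for $T$ than for $G$ when $\ell$ is large.
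\end{proof}

\section{Majorisation of degree sequences}\label{sec:maj}

A nonincreasing sequence $D'$ is \emph{majorised} by $D$, written $D'\lhd D$, if both have the same length and sum and no partial sum of $D'$ exceeds the corresponding one of $D$. Folds that are not full allow us to move upwards in this order.

\begin{thm}\label{thm:maj}
Let $T$ be a tree with degree sequence $D'\lhd D$. Then $T$ can be transformed into $\G(D)$ by proper folds, and into $\M(D)$ by proper alternating folds. Consequently, the inequalities of Theorem~\ref{thm:poly} and Corollaries~\ref{cor:lap}, \ref{cor:match} and~\ref{cor:ind} hold for $T$. If $T\not\cong\G(D)$, then also $\lambda_{a,b}(T)>\lambda_{a,b}(\G(D))$, provided that $a\leq b$ or that $T$ has as many leaves as $\G(D)$.
\end{thm}

\begin{proof}
It is well known (see \cite[Section~4]{ARW}) that $D$ can be reached from $D'$ by steps that replace two entries $d\geq d'\geq2$ by $d+1$ and $d'-1$. To realise such a step, take distinct vertices $v,w$ of degrees $d,d'$ and their path pairing. Pair the roots of exactly $d'-2$ loose branches at $w$ with those of $d'-2$ loose branches at $v$. Then extend the pairing until $v$ is the only site with loose branches on both sides. There remain $d-d'+1\geq1$ loose branches at $v$ and one at $w$. So the $\eps$-fold is proper, it changes these two degrees to $d+1$ and $d'-1$, and it only permutes the others.

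Once the degree sequence is $D$, Theorem~\ref{thm:fold} applies. The inequalities follow from the last statement of Theorem~\ref{thm:poly} and from Lemma~\ref{lem:dist}. For the latter, note that folds never lower the number of leaves. If $T$ and $\G(D)$ have equally many leaves, this number is therefore constant along the way, and it is at least three unless both trees are paths.
\end{proof}

\begin{rem}
The condition on leaves cannot be dropped: on four vertices, $\lambda_{1,0}$ is $3$ for the path and $4$ for the star.

The log-concavity in V.1 cannot be weakened either. Let $f$ take positive real values, and suppose that for all $E$ and $D$ one of $\G(D)$ and $\M(D)$ minimises $Z$ among the trees whose degree sequence is majorised by $D$. For $E(s,t)=x^{s+t}$ with $x>0$, we have $Z(T)=\prod_vg(d(v))$ with $g(d)=\sum_j\binom djx^jf(j)$. Thus $g(d)^2\geq g(d-1)g(d+1)$ for $d\geq2$. Letting $x\to\infty$ gives $f(d)^2\geq f(d-1)f(d+1)$ for $d\geq2$, and the terms of order $x^2$ as $x\to0$ give the same for $d=1$. The log-convexity in V.2 is necessary in the same sense.
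\end{rem}

We close with two classes of trees to which Theorem~\ref{thm:maj} applies.

\begin{itemize}
\item The degree sequence of every $n$-vertex tree with maximum degree at most $\Delta$ is majorised by the tree degree sequence $D=(\Delta,\dots,\Delta,r,1,\dots,1)$ with $1\leq r<\Delta$. Here $\G(D)$ is the complete $\Delta$-ary tree, also known as the Volkmann tree. It is the unique tree with minimum distance spectral radius, which proves the conjecture of Stevanovi\'c and Ili\'c \cite{SI} for all $n$ and $\Delta$. It also minimises all Laplacian coefficients. By the uniqueness statement in \cite{JYZ}, no other tree in the class has the same coefficients, so it is the only minimal element in Problem~1.1 of that paper. The tree $\M(D)$ has the fewest matchings and the most independent sets of every size, which refines the results of Heuberger and Wagner \cite{HW1,HW2}.

\item For $n$-vertex trees with $\ell$ leaves we take $D=(\ell,2,\dots,2,1,\dots,1)$. Then $\G(D)$ is the spider whose $\ell$ legs differ in length by at most one. We recover the theorem of Ili\'c and Ili\'c \cite{II} that it minimises all Laplacian coefficients. It is also the unique minimiser of $\lambda_{a,b}$ for all $a>0$ and $b\geq0$, while $\M(D)$ is extremal for all the counts in Corollaries~\ref{cor:match} and~\ref{cor:ind}.
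\end{itemize}

\end{document}
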